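\documentclass[10pt]{article}
\usepackage[margin=2.3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\newtheorem{constr}[thm]{Construction}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\newtheorem{question}[thm]{Question}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\I}{\mathbb{I}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\W}{\mathrm{W}}
\newcommand{\T}{\mathrm{T}}
\newcommand{\Mod}{\mathrm{Mod}}
\newcommand{\DAlg}{\mathrm{DAlg}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\LSym}{\mathrm{LSym}}
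\newcommand{\perf}{\mathrm{perf}}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator{\cofib}{cofib}
\DeclareMathOperator*{\colim}{colim}

\begin{document}

\title{\textbf{The classification of derived $\delta$-Cartier rings}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A theorem of Magidson identifies the $V$-complete derived $\delta$-Cartier rings with the Witt vectors of derived rings. We remove the completeness hypothesis. Every derived $\delta$-Cartier ring is obtained from a ring of Witt vectors by a modification away from $p$ followed by a $p$-torsion square-zero extension, and this description is an equivalence of $\infty$-categories. Neither connectivity nor $p$-completeness is assumed, and $p=2$ is allowed. The result also holds for ramified Witt vectors and for any finite set of primes. For connective rings and one prime, we compute the module governing the extensions from the ordinary cotangent complex. For infinitely many primes, in particular for big Witt vectors, we show that the Witt vector functor is not fully faithful.
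\end{abstract}

\tableofcontents

\section{Introduction.}

\subsection{Motivating the classification.}

Fix a prime $p$. The ring of Witt vectors $\W(R)$ is a $\delta$-ring, with Frobenius $F$, and it has a Verschiebung $V$. K.~Magidson \cite{Mag} and, independently, V.~Drinfeld axiomatized this structure. A \textbf{$\delta$-Cartier ring} is a $\delta$-ring $A$ with an additive endomorphism $V$ such that
$$
FV=p,\qquad V(F(a)b)=aV(b),\qquad \delta(Va)=a-p^{p-2}V(a^p).
$$
Deriving the monad of free objects gives the $\infty$-category of \textbf{derived $\delta$-Cartier rings}, whose objects may have homotopy in all degrees. The cofiber $A/V$ is a derived ring. The main theorem of \cite{Mag} is the following.

\begin{thm}[Magidson]\label{magidson}
The functor $A\mapsto A/V$ has a right adjoint $\W$, which lifts the cofree derived $\delta$-ring functor. It is an equivalence from derived rings to $V$-complete derived $\delta$-Cartier rings.
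\end{thm}

Many natural $\delta$-Cartier rings are not $V$-complete, starting with the free ones. Here are two smaller examples.

\begin{ex}\label{two_examples}
Take $\Z$ with $F=\mathrm{id}$ and $V=p$, or the trivial square-zero extension $\Z_p\oplus\Z/p$ with $F=(\mathrm{id},0)$ and $V=(p,\mathrm{id})$. Both have $A/V=\mathbb{F}_p$ and map to $\W(\mathbb{F}_p)=\Z_p$. In the first case $p$ is invertible on the fiber of this map. In the second case the fiber is $p$-torsion.
\end{ex}

\begin{question}
What is the $\infty$-category of \emph{all} derived $\delta$-Cartier rings? What happens for the other Witt vector functors, ramified or attached to several primes?
\end{question}

The closest earlier work is that of B.~Bhatt, A.~Mathew and V.~Vologodsky \cite{BMV} on the sheared Witt vectors of Drinfeld and Lau. They call a square-zero extension of $\delta$-rings \emph{taut} if its kernel is derived $p$-complete and $\delta$ is bijective on the kernel. For a discrete, derived $p$-complete $\delta$-Cartier ring $A$, they show that the map to the $V$-completion is composed of a taut square-zero extension and the kernel of a taut derivation. They deduce that the sheared Witt vectors of $R$ form the initial such ring with $A/V=R$, when $p>2$ and $R$ is $p$-complete with bounded $p$-torsion and $(R/p)_{\mathrm{red}}$ perfect. For $p=2$ they modify the axioms.

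We borrow from \cite{BMV} the word ``taut'', the idea of a taut cotangent complex, and the observation that products of infinitely $V$-divisible elements are infinitely $p$-divisible. Our results overlap with theirs for discrete $p$-complete rings. What we add is an equivalence of $\infty$-categories covering all derived objects, with no completeness of either kind, at every prime, and for general Witt vector functors.

\subsection{Formulation of the main results.}

Let $\OO$ be a principal ideal domain, and let $E$ be a set of pairwise non-associate prime elements of $\OO$ with finite residue fields. In Section 2 we define the $\infty$-category $\C_E$ of \textbf{derived $\Lambda_E$-Cartier rings}. These are derived $\OO$-algebras with a Frobenius lift $F_\ell$ and a Verschiebung $V_\ell$ for each $\ell\in E$. The $\infty$-category $\C_\emptyset$ is that of derived $\OO$-algebras, $\DAlg_\OO$. For $\OO=\Z$ and $E=\{p\}$ we get derived $\delta$-Cartier rings.

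Fix $\pi\in E$, and put
$$
E'=E\smallsetminus\{\pi\},\qquad q=|\OO/\pi|,\qquad F=F_\pi,\qquad V=V_\pi .
$$
We attach the following objects to $A\in\C_E$.
\begin{itemize}
\item The quotient $A/V\in\C_{E'}$.
\item The colimit $A_\infty$ of $A[1/\pi]$ along $F$. It is an object of $\C_{E'}$ with an automorphism $F$.
\item An associative algebra $\D_A$. If $E=\{\pi\}$, it is the twisted Laurent ring $A_\perf[\sigma^{\pm1}]$, where $A_\perf=\colim_F A$ and $\sigma a=F(a)\sigma$. A $\D_A$-module $N$ gives a trivial square-zero extension $A\oplus N\in\C_E$, with $F=\pi\sigma$ and $V=\sigma^{-1}$ on $N$.
\item The $\D_A$-module $\K_A$ which corepresents the sections of $A\oplus N\to A$.
\end{itemize}

\begin{thm}\label{main}
\begin{enumerate}
\item The functor $(-)/V:\C_E\to\C_{E'}$ has a fully faithful right adjoint $\W$, whose essential image consists of the $V$-complete objects. The derived $\Lambda_E$-ring underlying $\W(R)$ is cofree on the derived $\Lambda_{E'}$-ring underlying $R$.

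\item The $\infty$-category $\C_E$ is equivalent to the $\infty$-category of quadruples $(R,P,N,\eta)$, where
\begin{itemize}
\item $R$ is an object of $\C_{E'}$;
\item $P$ is an object of $\C_{E'}$ on which $\pi$ is invertible, with an automorphism $F$ and an equivariant map $P\to\W(R)_\infty$;
\item $N$ is a $\pi$-torsion module over $\D_X$, where $X=\W(R)\times_{\W(R)_\infty}P$;
\item $\eta:\K_X\to N[1]$ is a map of $\D_X$-modules.
\end{itemize}
A quadruple corresponds to the square-zero extension $A$ of $X$ by $N$ classified by $\eta$. One has $A/V\simeq R$ and $A_\infty\simeq P$. The ring $A$ is $V$-complete exactly when $P\simeq \W(R)_\infty$ and $N=0$.

\item The $\infty$-category of $\pi$-complete objects of $\C_E$ is equivalent to that of triples $(R,N,\eta)$, where $R\in\C_{E'}$ is $\pi$-complete, $N$ is a $\pi$-complete $\D_{\W(R)}$-module, and $\eta:\K_{\W(R)}\to N[1]$ is a map of $\D_{\W(R)}$-modules.
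\end{enumerate}
\end{thm}

Theorem \ref{magidson} is the case $\OO=\Z$, $E=\{p\}$ of part (1); our proof does not use it. Part (2) says that the two phenomena of Example \ref{two_examples} account for every failure of completeness. For finite $E$, repeated use of part (2) describes all of $\C_E$ in terms of derived $\OO$-algebras and modules.

The module $\K_A$ can be computed from a classical object. Let $\I$ be the initial object of $\C_E$. The cotangent complex of a map of $\delta$-rings has a divided Frobenius $\sigma=dF/\pi$.

\begin{thm}\label{formula}
Let $E=\{\pi\}$ and let $A\in\C_E$ be connective. There is a natural equivalence $L_{A/\I}[\sigma^{-1}]\simeq\K_A$. If $q>2$, then also $L_{A/\OO}[\sigma^{-1}]\simeq \K_A$.
\end{thm}

Finally, we determine the sets of primes for which Theorem \ref{magidson} holds as stated. The quotient by all the $V_\ell$ has a right adjoint $\W_E:\DAlg_\OO\to\C_E$, which lifts the cofree derived $\Lambda_E$-ring functor.

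\begin{thm}\label{range}
The functor $\W_E$ is fully faithful if and only if $E$ is finite. In that case its essential image consists of the objects which are $V_\ell$-complete for every $\ell\in E$.
\end{thm}

Thus no completeness condition on objects of $\C_E$ makes Theorem \ref{magidson} true for big Witt vectors. For infinite $E$, Theorem \ref{main} still holds, but it removes only one prime at a time. We do not claim the formula of Theorem \ref{formula} for nonconnective rings; Theorem \ref{main} does not depend on it.

\section*{Notation and terminology.}

Our references for $\infty$-categories are \cite{HTT} and \cite{HA}. We write $\Mod$ for the derived $\infty$-category of $\OO$. A module is \textbf{flat} if it is discrete and torsion-free, and \textbf{$\pi$-torsion} if it vanishes after inverting $\pi$. Completeness is always meant in the derived sense. In particular, $X$ is \textbf{$V$-complete} if the limit $\lim_V X$ of the tower $\cdots\xrightarrow{V}X\xrightarrow{V}X$ vanishes. Applied to a ring, these words refer to the underlying module.

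We write $q_\ell=|\OO/\ell|$, and $\langle E\rangle$ for the multiplicative monoid generated by $E$. The symbols $F_n$ and $V_n$ for $n\in\langle E\rangle$ denote the evident composites.

\section{Preliminaries.}

\subsection{Recollection on $\Lambda$-rings and Verschiebung.}

\begin{defn}
A \textbf{flat $\Lambda_E$-ring} is a flat commutative $\OO$-algebra with commuting $\OO$-algebra endomorphisms $F_\ell$, $\ell\in E$, such that $F_\ell(a)\equiv a^{q_\ell}$ modulo $\ell$. We put $\delta_\ell(a)=(F_\ell(a)-a^{q_\ell})/\ell$.

A \textbf{flat $\Lambda_E$-Cartier ring} is a flat $\Lambda_E$-ring with commuting $\OO$-linear endomorphisms $V_\ell$, $\ell\in E$, such that
\begin{equation}\label{axioms}
F_\ell V_\ell=\ell,\qquad V_\ell(F_\ell(a)b)=aV_\ell(b),\qquad F_\ell V_{\ell'}=V_{\ell'}F_\ell\quad(\ell\neq\ell').
\end{equation}
\end{defn}

If $d$ and $k$ are the greatest common divisor and least common multiple of $m,n\in\langle E\rangle$, the axioms give
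\begin{equation}\label{product}
V_m(a)V_n(b)=d\,V_k\bigl(F_{k/m}(a)F_{k/n}(b)\bigr).
\end{equation}
It follows that $\delta_\ell(V_\ell a)=a-\ell^{q_\ell-2}V_\ell(a^{q_\ell})$.

We use the following description of free $\Lambda_E$-rings, for which see J.~Borger \cite[\S\S1, 3, 5]{Bor}.

\begin{prop}\label{borger}
Let $M$ be a finite free module with basis $(m_j)$, and let $K$ be the fraction field of $\OO$. The free flat $\Lambda_E$-ring $\Sym^E(M)$ on $M$ is the $\Lambda_E$-subring of $\Sym_K(\bigoplus_{n\in\langle E\rangle}F_nM\otimes K)$ generated by $M$. As a $\Lambda_{E'}$-ring, it is free on the \textbf{Witt components} $x_{j,i}$, $i\geq0$, which are determined by
\begin{equation}\label{witt}
F^n(m_j)=\sum_{i=0}^n\pi^ix_{j,i}^{q^{n-i}}.
\end{equation}
\end{prop}

By induction and passage to the union, $\Sym^E(M)$ is a polynomial $\OO$-algebra on iterated Witt components. It is also a polynomial algebra over $\Sym^{E'}(M)$. Placing $F_nM$ in degree $|\OO/n|$ gives it a grading which is natural in $M$. The part of degree $0$ is $\OO$, and each graded piece is an additively polynomial functor of $M$. We extend $\Sym^E$ to flat modules by filtered colimits.

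\begin{constr}\label{addV}
Let $B$ be a flat $\Lambda_E$-ring. On the product ring $B^{\langle E\rangle}$ put $(F_\ell y)_m=y_{\ell m}$ and $(V_\ell y)_m=\ell y_{m/\ell}$, the latter being $0$ if $\ell\nmid m$. These operators satisfy \eqref{axioms}. Embed $B$ by $b\mapsto(F_mb)_m$. The sum of the submodules $V_nB$ is direct, by triangularity, and by \eqref{product} it is a subring
$$
B[V_E]=\bigoplus_{n\in\langle E\rangle}V_nB.
$$
We have $V_n(b)^{q_\ell}=n^{q_\ell-1}V_n(b^{q_\ell})$. On the other hand, $F_\ell V_nb$ is $\ell V_{n/\ell}b$ if $\ell\mid n$, and $V_nF_\ell b$ otherwise. Hence $F_\ell$ lifts the Frobenius of $B[V_E]/\ell$. By \eqref{product}, $B[V_E]$ is the free flat $\Lambda_E$-Cartier ring on $B$.

Consequently $\T_E(M)=\Sym^E(M)[V_E]$ is the free flat $\Lambda_E$-Cartier ring on a flat module $M$. For $\OO=\Z$ and $E=\{p\}$ these are the free objects used in \cite{Mag}.
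\end{constr}

\subsection{Non-abelian derived functors.}

This subsection collects the form of right-left extension that we need. The method is due to Brantner--Mathew \cite{BM}, Raksit \cite{R} and Brantner--Campos--Nuiten \cite{BCN}. Its non-linear version is due to Holeman \cite{Hol}, and Antieau--H\"ubner--Kubrak--Nuiten \cite{AHKN} give a systematic treatment.

Let $I$ and $J$ be finite sets. Call a cosimplicial module \textbf{bounded} if its normalized complex is bounded. We quote the following from \cite[Remark 2.45]{BCN} and \cite[Propositions 4.2.14, 4.2.15]{R}; see also \cite[\S2.2]{Mag}.

\begin{prop}\label{rl}
Consider the functors $\Mod^I\to\Mod^J$ which preserve sifted colimits and totalizations of bounded cosimplicial finite free modules. Restriction to finite free modules is fully faithful on these functors. Its essential image contains all additively polynomial functors.
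\end{prop}

In particular, a map between two such functors is an equivalence as soon as it is one on finite free modules.

\begin{defn}
A functor $G:\Mod^I\to\Mod^J$ is \textbf{admissible} if it preserves sifted colimits, sends flat modules to flat modules, and satisfies $G(\Tot M^\bullet)\simeq\Tot G(M^\bullet)$ for every cosimplicial flat module $M^\bullet$.
\end{defn}

\begin{lem}\label{admissible}
Admissible functors are closed under composition, tensor products, retracts, direct sums and filtered colimits. A filtered colimit of flat-valued additively polynomial functors on finite free modules extends uniquely to an admissible functor.
\end{lem}

\begin{proof}
The totalization of a cosimplicial discrete module is its normalized complex. Its formation commutes with direct sums and filtered colimits, and with tensor products of flat modules by the Eilenberg--Zilber theorem. This gives the first statement.

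Since $\OO$ is a principal ideal domain, a cochain complex of flat modules is a filtered union of bounded complexes of finite free modules. By the Dold--Kan correspondence, the extension of a flat-valued polynomial functor given by Proposition \ref{rl} is therefore admissible. Now take filtered colimits.
\end{proof}

\begin{defn}
An $\infty$-category is \textbf{algebraic} if it is given as the algebras over an admissible monad on some $\Mod^I$. A functor $H$ between algebraic $\infty$-categories is \textbf{admissible} if it preserves sifted colimits and the underlying module of $H(\mathrm{Free}\,M)$ is an admissible functor of $M$.
\end{defn}

An algebraic $\infty$-category is presentable. Its limits and sifted colimits are computed on underlying modules, and each object is a geometric realization of free ones.

\begin{lem}\label{principle}
A monad on flat modules extends uniquely to an admissible monad, provided that its underlying functor has an admissible extension.

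Admissible functors $\mathcal A\to\mathcal B$ form an ordinary category. Restriction to the full subcategory of free objects on flat modules is fully faithful on it. A functor from this subcategory to flat objects of $\mathcal B$ extends, provided that its underlying functor of $M$ has an admissible extension.
\end{lem}

\begin{proof}
Restriction of admissible functors to flat modules is fully faithful and compatible with composition. It therefore identifies monad structures, and also bimodule structures over monads. By the bar resolution, sifted colimit preserving functors $\mathcal A\to\mathcal B$ are the same as sifted colimit preserving bimodules over the two monads; see \cite[\S2.2]{Hol} or \cite[\S2]{AHKN}. A bimodule on flat modules is the same as a functor from free objects to flat algebras.
\end{proof}

We use this lemma to construct functors and natural transformations from formulas on flat objects, and to transfer identities between them.

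\begin{defn}
Let $\LSym^E$ and $\T_E$ be the admissible monads extending $\Sym^E$ and $\T_E$. Their algebras form the $\infty$-categories $\DAlg^E$ of \textbf{derived $\Lambda_E$-rings} and $\C_E$ of \textbf{derived $\Lambda_E$-Cartier rings}.
\end{defn}

\begin{lem}\label{basic}
\begin{enumerate}
\item The forgetful functors $\DAlg^E\to\DAlg^{E'}\to\DAlg_\OO$ preserve colimits.
\item The left adjoint $B\mapsto B[V_E]$ of $\C_E\to\DAlg^E$ has underlying module $\bigoplus_nV_nB$. On flat $B$ it agrees with Construction \ref{addV}.
\item For $0\neq c\in\OO$, the functor $A\mapsto A[1/c]$ is a localization of $\C_E$ onto the objects on which $c$ is invertible.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The map $\LSym^E(M)\otimes\LSym^E(M')\to\LSym^E(M\oplus M')$ is an equivalence on finite free modules, hence always. So $\DAlg^E\to\DAlg_\OO$ preserves sifted colimits and finite coproducts of free objects, hence all colimits. The same holds for $E'$, and these functors are conservative.

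(2) The natural map $\bigoplus_nV_nB\to B[V_E]$ is a map of admissible functors, and it is an equivalence on free objects. If $B$ is flat, then $B[V_E]$ is flat and has the universal property of Construction \ref{addV}.

(3) Lemma \ref{principle} gives the functor and a transformation $A\to A[1/c]$, which is the usual localization on underlying modules. Apply \cite[Proposition 5.2.7.4]{HTT}.
\end{proof}

\section{The classification of derived Cartier rings.}

\subsection{Complete objects.}

If $A=\T_E(M)$ with $M$ flat, then $A/VA=\Sym^E(M)[V_{E'}]$ is a flat $\Lambda_{E'}$-Cartier ring, naturally in $A$. We obtain an admissible functor $Q:\C_E\to\C_{E'}$, also written $A\mapsto A/V$. By Proposition \ref{rl} and Lemma \ref{principle}, there is a natural fiber sequence of modules and a natural equivalence
\begin{equation}\label{Qfacts}
A\xrightarrow{V}A\to QA,\qquad Q(B[V_E])\simeq B[V_{E'}]\quad(B\in\DAlg^E).
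\end{equation}

\begin{defn}
A map $f$ in $\C_E$ is a \textbf{$V$-equivalence} if $Qf$ is an equivalence, that is, if $V$ is invertible on $\fib(f)$.
\end{defn}

\begin{proof}[Proof of Theorem \ref{main}(1)]
By Lemma \ref{basic} and \eqref{Qfacts}, the functor $B\mapsto Q(B[V_E])$ preserves colimits. So $Q$ preserves sifted colimits and finite coproducts of free objects. It therefore preserves all colimits and has a right adjoint $\W$. Passing to right adjoints in \eqref{Qfacts} shows that $\W(R)$ is cofree. In particular
\begin{equation}\label{corep}
\Map(M,\W(R))\simeq\Map_{\DAlg^{E'}}(\LSym^EM,R).
\end{equation}

The operator $V$ is corepresented by the endomorphism $\theta$ of $\T_E(M)$ with $\theta(m)=Vm$. Let $M$ be finite free. Then $Q\theta$ sends $m$ to $0$, and $F^nm$ to $\pi F^{n-1}m$ for $n\geq1$. By \eqref{witt} it sends $x_{j,0}$ to $0$ and $x_{j,i}$ to $x_{j,i-1}$ for $i\geq1$. So $Q\theta$ is induced by a natural $\Lambda_{E'}$-endomorphism $\bar\theta$ of $\Sym^E(M)$. By Lemma \ref{admissible} and Lemma \ref{principle} we get, for all $M$, a square in $\DAlg^{E'}$
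\begin{equation}\label{square}
\vcenter{\xymatrix{\LSym^{E'}M\ar[r]\ar[d]&\LSym^EM\ar[d]^{\bar\theta}\\ \OO\ar[r]&\LSym^EM.}}
\end{equation}
Under \eqref{corep}, it corepresents the sequence $\W(R)\xrightarrow{V}\W(R)\to R$ obtained from \eqref{Qfacts} and the counit. The nullhomotopies agree, because mapping spaces between admissible functors are discrete.

We claim that \eqref{square} is a pushout. By Lemma \ref{basic}, the pushout is the relative tensor product $\OO\otimes_{\LSym^{E'}M}\LSym^EM$. For finite free $M$, the claim follows from Proposition \ref{borger}. To pass to general $M$, use the grading. The augmentation ideal of $\Sym^{E'}M$ lies in positive degrees. Hence, in each degree, the normalized bar complex is a \emph{finite} complex of admissible functors. Each graded piece of the tensor product therefore commutes with totalizations of cosimplicial flat modules. It is flat on flat modules by the case already treated, so it is admissible. The whole tensor product is then admissible, and Proposition \ref{rl} proves the claim.

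Thus $\W(R)\xrightarrow{V}\W(R)\to R$ is a fiber sequence. So the counit is an equivalence and $\W$ is fully faithful.

The colimit of $\LSym^EM$ along $\bar\theta$ is an admissible functor. It equals $\OO$ for finite free $M$, hence for all $M$. By \eqref{corep}, $\lim_V\W(R)=0$. Finally, the unit $A\to\W(QA)$ is a $V$-equivalence. If $A$ is $V$-complete, the fiber of the unit is $V$-complete with $V$ invertible, so it vanishes.
\end{proof}

Let $Q_E:\C_E\to\DAlg_\OO$ be the admissible functor which sends a free object $A$ on a flat module to $A/\sum_\ell V_\ell A$. Then $Q_E(B[V_E])\simeq B$. As above, $Q_E$ has a right adjoint $\W_E$ which lifts the cofree functor.

\begin{proof}[Proof of Theorem \ref{range}]
Suppose that $A$ is $V$-complete and $\ell\in E'$. Then $\lim_{V_\ell}A$ is $V$-complete, with reduction $\lim_{V_\ell}(A/V)$. So $A$ is $V_\ell$-complete if and only if $A/V$ is. For finite $E$, the functor $Q_E$ is the composite of the quotients at the individual primes. The theorem then follows from Theorem \ref{main}(1) by induction.

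Let $E$ be infinite. It is countable: the primes with $q_\ell=r$ all divide $c^r-c$ for every $c\in\OO$, and this element is nonzero for some $c$. Write $E=\{\ell_1,\ell_2,\dots\}$ and $S_n=\{\ell_1,\dots,\ell_n\}$. Since $\LSym^E=\colim_n\LSym^{S_n}$, the module $A=\W_E(\OO)$ is the limit of the modules $\W_{S_n}(\OO)$.

The functor $\W$ preserves discreteness, because $\W(R)=\lim_i\W(R)/V^i$ is the limit of a tower with layers $R$. So $\W_{S_n}(\OO)$ is discrete, with underlying set the ring maps $\Sym^{S_n}(\OO)\to\OO$. Let $x$ be the generator of the free ring. By Proposition \ref{borger}, $\Sym^{S_n}(\OO)$ is a polynomial ring over $\Sym^{S_{n-1}}(\OO)$, and $\delta_{\ell_n}(x)$ is one of the variables. Hence the transition maps are surjective and $A$ is discrete. Moreover, there is a ring map $\Sym^E(\OO)\to\OO$ with $x\mapsto0$ and $\delta_\ell(x)\mapsto1$ for all $\ell$. Let $y\in A$ be the corresponding element.

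We have $\pi_0Q_E(A)=A/\sum_\ell V_\ell A$, as one sees by resolving $A$ by free objects. Let $w:A\to\OO$ be induced by the counit. Then $w(y)=0$, and $w(F_\ell y)=\ell\neq0$ for all $\ell$. If $y$ were a finite sum $\sum_{\ell\in S}V_\ell y_\ell$, then \eqref{axioms} would give $w(F_{\ell'}y)=0$ for $\ell'\notin S$. So $y$ gives a nonzero class in the kernel of the counit, and $\W_E$ is not fully faithful.
\end{proof}

\subsection{Inverting the Frobenius.}

Let $\mathcal P$ be the $\infty$-category of objects of $\C_{E'}$ on which $\pi$ is invertible, equipped with an automorphism $F$. By Lemma \ref{basic}(3) it is algebraic, and its free object on $M$ is $\T_{E'}(\bigoplus_\Z M)[1/\pi]$ with the shift. A flat object of $\mathcal P$ is a flat $\Lambda_E$-Cartier ring with $V=\pi F^{-1}$. This gives a map of monads, hence a functor $j:\mathcal P\to\C_E$ which preserves underlying modules.

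\begin{prop}\label{generic}
The functor $j$ is fully faithful. Its left adjoint is given on underlying modules by $A\mapsto A_\infty=\colim_FA[1/\pi]$.
\end{prop}

\begin{proof}
Let $j^*$ be the left adjoint. The unit $A\to jj^*A$ factors through a map $A_\infty\to jj^*A$ of admissible functors to $\Mod$. Take $A=\T_E(M)$ with $M$ finite free. Since $FV=\pi$, the operator $F$ is locally nilpotent on the quotient of $A$ by $\Sym^E(M)[V_{E'}]$. By \eqref{witt}, $\Sym^E(M)[1/\pi]$ is obtained by inverting $\pi$ in the free $\Lambda_{E'}$-ring on $\bigoplus_{n\geq0}F^nM$. Hence
$$
A_\infty=\T_{E'}\Bigl(\bigoplus_\Z M\Bigr)[1/\pi]=jj^*A.
$$
It follows that $A_\infty\simeq jj^*A$ for all $A$. In particular the unit is an equivalence on the image of $j$. Since $j$ is conservative, the counit is an equivalence.
\end{proof}

From now on we omit $j$ from the notation.

\begin{constr}
Let $\mathcal G$ be the $\infty$-category of pairs $(R,P)$ with $R\in\C_{E'}$ and $P\in\mathcal P$, together with a map $P\to\W(R)_\infty$. Put
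$$
\W(R,P)=\W(R)\times_{\W(R)_\infty}P\in\C_E.
$$
\end{constr}

\begin{prop}\label{gluing}
The functor $\W(-,-):\mathcal G\to\C_E$ is fully faithful, with left adjoint $A\mapsto(A/V,A_\infty)$. A map $f:A\to\W(R,P)$ is adjoint to an equivalence if and only if it is a $V$-equivalence with $\pi$-torsion fiber.
\end{prop}

\begin{proof}
The adjunction follows from
$$
\Map(A,\W(R,P))\simeq\Map(A/V,R)\times_{\Map(A_\infty,\W(R)_\infty)}\Map(A_\infty,P).
$$
The fiber of $\W(R,P)\to\W(R)$ is that of $P\to\W(R)_\infty$, on which $V$ is invertible. So $\W(R,P)/V\simeq R$. The functor $(-)_\infty$ is exact on underlying modules, so $\W(R,P)_\infty\simeq P$. Thus the counit is an equivalence.

It follows that $f$ is adjoint to an equivalence if and only if $Qf$ and $f_\infty$ are equivalences. If $V$ is invertible on $J=\fib(f)$, then $F=\pi V^{-1}$ on $J$, and so $J_\infty=J[1/\pi]$. This gives the criterion.
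\end{proof}

\subsection{Taut square-zero extensions.}

\begin{constr}\label{ringD}
Let $A$ be a flat $\Lambda_E$-Cartier ring. Let $A_\perf$ be obtained from $\colim_FA$ by inverting the primes in $E'$. Define $\D_A$ to be the associative $\OO$-algebra generated by $A_\perf$ and symbols $\sigma^{\pm1}$, $f_\ell$, $v_\ell$ for $\ell\in E'$, with relations
$$
\sigma a=F(a)\sigma,\quad f_\ell a=F_\ell(a)f_\ell,\quad av_\ell=v_\ell F_\ell(a),\quad v_\ell af_\ell=V_\ell(a),\quad f_\ell v_\ell=\ell.
$$
We also require the symbols to commute with each other, except for the pairs $(f_\ell,v_\ell)$.
\end{constr}

\begin{lem}
The map $\bigoplus A_\perf\to\D_A$ given by $a\mapsto v_m\,a\,f_n\sigma^i$ is bijective. Here the sum is over $i\in\Z$ and coprime $m,n\in\langle E'\rangle$.
\end{lem}

\begin{proof}
The relations show that the image is stable under left multiplication by the generators, so the map is onto. For injectivity we use the standard realization of such a ring as a corner of a skew group ring.

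The maps $\alpha_\ell=V_\ell/\ell$ are commuting injective non-unital ring endomorphisms of $A_\perf$, and $\alpha_\ell F_\ell(a)=\alpha_\ell(1)a$. Let $\widetilde A$ be the colimit along them, and let $e\in\widetilde A$ be the image of $1$. The free abelian group $G$ on $F$ and the $\alpha_\ell$ acts on $\widetilde A$. The assignments
$$
\sigma\mapsto e[F],\qquad v_\ell\mapsto\ell[\alpha_\ell]e,\qquad f_\ell\mapsto e[\alpha_\ell]^{-1}
$$
respect the relations and define a map $\D_A\to e(\widetilde A\rtimes G)e$. It sends $v_maf_n\sigma^i$ to $V_m(a)[\alpha_m\alpha_n^{-1}F^i]$. These group elements are distinct, and $V_m$ is injective.
\end{proof}

By Lemma \ref{principle}, $A\mapsto\D_A$ extends to an admissible functor from $\C_E$ to associative algebras in $\Mod$. We call left $\D_A$-modules \textbf{taut modules} over $A$. The pairs $(A,N)$, with $N$ a taut module over $A$, form an algebraic $\infty$-category. Its free objects are $(\T_E(M),\D_{\T_E(M)}\otimes M')$.

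\begin{constr}
For a flat pair $(A,N)$, give the trivial square-zero extension $A\oplus N$ the operators which act on $N$ by
$$
F=\pi\sigma,\qquad V=\sigma^{-1},\qquad F_\ell=f_\ell,\qquad V_\ell=v_\ell\quad(\ell\in E').
$$
The axioms \eqref{axioms} follow from the relations in $\D_A$ and the identity $V(a)=\pi F^{-1}(a)$ in $A_\perf$. The Frobenius congruences hold because $\pi\mid q$ in $\OO$ and the primes of $E'$ are invertible on $N$. We obtain an admissible functor $(A,N)\mapsto A\oplus N\in\C_E$, with natural maps $A\to A\oplus N\to A$. It preserves limits, and $V$ is invertible on $N$.

The \textbf{taut cotangent complex} $\K_A$ is the taut module which corepresents $N\mapsto\Map_{/A}(A,A\oplus N)$. The functor $A\mapsto(A,\K_A)$ is left adjoint to $(A,N)\mapsto A\oplus N$, so it preserves sifted colimits. For $A=\T_E(M)$ we have $\K_A=\D_A\otimes M$. For a map $f:A'\to A$ put
$$
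\K_f=\cofib\bigl(\D_A\otimes_{\D_{A'}}\K_{A'}\to\K_A\bigr).
$$
\end{constr}

We now follow the usual formalism of square-zero extensions \cite[\S7.4]{HA}. Let $\mathcal S$ be the $\infty$-category of triples $(A,N,\eta)$, where $\eta:\K_A\to N[1]$ is a map of taut modules. Such an $\eta$ is a section of $A\oplus N[1]\to A$. Pulling it back along the zero section gives
$$
A_\eta=A\times_{A\oplus N[1]}A\longrightarrow A.
$$
This is a $V$-equivalence with fiber $N$.

A map from an arrow $f:A'\to A$ to an arrow $X_\eta\to X$ consists of a map $A\to X$ and a nullhomotopy of $\eta$ on $\K_{A'}$. Hence the functor $\mathcal S\to\Fun(\Delta^1,\C_E)$ has the left adjoint $f\mapsto(A,\K_f[-1],\mathrm{can})$. On fibers, the unit induces a map
$$
\varepsilon_f:\fib(f)\to\K_f[-1].
$$
The next statement is the main step of the classification.

\begin{prop}\label{key}
If $f$ is a $V$-equivalence, then $\varepsilon_f$ is an equivalence modulo $\pi$.
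\end{prop}

\begin{proof}
\emph{Step 1: generators for $V$-equivalences.} Regard objects of $\C_E$ as $\OO[t]$-modules, with $t$ acting by $V$. Let $\Phi$ be the left adjoint of this forgetful functor. For $M,M'\in\Mod$ put
$$
Y=\OO[t^{\pm1}]\otimes M',\qquad A=\T_E(M)=\Phi(\OO[t]\otimes M),\qquad A'=A\sqcup\Phi(Y).
$$
Let $f_{M,M'}:A'\to A$ be the map which is the identity on $A$ and zero on $Y$. Every $\W(R)$ is $V$-complete, so
$$
\Map(Q\Phi(Y),R)\simeq\Map_{\OO[t]}(Y,\W(R))\simeq\Map(M',{\textstyle\lim_V}\W(R))
$$
is contractible. Thus $Q\Phi(Y)$ is initial. Since $Q$ preserves coproducts, $f_{M,M'}$ is a $V$-equivalence.

For any $V$-equivalence $g:X'\to X$, the space of maps of arrows $f_{M,M'}\to g$ is
$$
\Map(M,X')\times\Map_{\OO[t]}(Y,\fib g)\simeq\Map(M,X')\times\Map(M',\fib g).
$$
So $(M,M')\mapsto f_{M,M'}$ is left adjoint to the functor $g\mapsto(X',\fib g)$ on $V$-equivalences. The latter functor is conservative and preserves sifted colimits. By the Barr--Beck--Lurie theorem, every $V$-equivalence is a geometric realization of arrows $f_{M,M'}$. The source and target of $\varepsilon_f$ preserve sifted colimits in $f$, so we may assume $f=f_{M,M'}$.

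\emph{Step 2: reduction to finite free modules.} The map $f$ has a section. The adjunction above induces one between objects under and over $A$ and taut modules, with right adjoint $N\mapsto A\oplus N$. So $\K_f[-1]$ corepresents
$$
N\mapsto\Map_{A//A}(A',A\oplus N)\simeq\Map_{\OO[t]}(Y,N)\simeq\Map(M',N).
$$
Hence $\K_f[-1]=\D_A\otimes M'$, and $\varepsilon_f$ comes from the map $A'\to A\oplus(\D_A\otimes M')$ which is the identity on $A$ and on $M'$.

The object $A'$ is the sequential colimit of $\T_E(M\oplus M')$ along the endomorphism which fixes $M$ and sends $m'\in M'$ to $Vm'$. So $A'$ and its retract $\fib(f)$ are admissible functors of $(M,M')$, as is $\D_A\otimes M'$. By Proposition \ref{rl}, applied to the reductions modulo $\pi$, we may assume that $M$ and $M'$ are finite free.

\emph{Step 3: the computation.} Now $A'=A\oplus J$ is a flat ring, and $V$ is bijective on the ideal $J=\ker(f)$. Put $N=\D_A\otimes M'$. By \eqref{product},
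$$
V^n(a)V^n(b)=\pi^nV^n(ab)\qquad(a,b\in J),
$$
so $J^2\subset\bigcap_n\pi^nJ$. The multiplication on the $\pi$-adic completion $\widehat J$ is therefore zero. The module $\widehat J$ is flat, and the primes of $E'$ are invertible on it.

Put $\sigma=V^{-1}$ on $\widehat J$. The projection formula gives $\sigma a=F(a)\sigma$ for $a\in A$. So the action of $A$ extends to $A_\perf$, with $F^{-i}(a)$ acting as $\sigma^{-i}a\sigma^i$. By \eqref{axioms}, the operators $f_\ell=F_\ell$ and $v_\ell=V_\ell$ make $\widehat J$ a $\D_A$-module. The canonical map $A'\to A\oplus\widehat J$ is then a map of flat $\Lambda_E$-Cartier rings.

The map $M'\to\widehat J$ extends to a $\D_A$-linear map $s:\widehat N\to\widehat J$. The completion $\widehat\varepsilon:\widehat J\to\widehat N$ of $\varepsilon_f$ is $\D_A$-linear and is the identity on $M'$. So $\widehat\varepsilon s=\mathrm{id}$. The two maps $A'\to A\oplus\widehat J$ given by the canonical map and by $s\varepsilon_f$ agree on $A$ and on $M'$. They therefore agree on all $V^{-n}M'$, and hence on $A'$. So $s\widehat\varepsilon=\mathrm{id}$. Since $J$ and $N$ are flat, $\varepsilon_f$ is an equivalence modulo $\pi$.
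\end{proof}

\begin{thm}\label{sqz}
The functor $(A,N,\eta)\mapsto(A_\eta\to A)$ is an equivalence from triples with $N$ $\pi$-torsion to $V$-equivalences with $\pi$-torsion fiber. The same holds with ``$\pi$-complete'' in place of ``$\pi$-torsion''.
\end{thm}

\begin{proof}
Let $f:A'\to A$ have $\pi$-torsion fiber. We first show that $\K_f$ is $\pi$-torsion. If $\pi$ is invertible on a taut module $N$, then
$$
A\oplus N\simeq A\times_{A[1/\pi]}(A\oplus N)[1/\pi].
$$
By Lemma \ref{basic}(3), the space $\Map_{/A}(X,A\oplus N)$ then depends only on $X[1/\pi]\to A[1/\pi]$. Since $f[1/\pi]$ is an equivalence, $\Map(\K_f,N)$ is contractible for all such $N$. Hence $\K_f[1/\pi]=0$.

So the adjunction restricts to the two subcategories in the first statement. By Proposition \ref{key}, $\varepsilon_f$ is an equivalence modulo $\pi$ between $\pi$-torsion modules. It is therefore an equivalence, and so is the unit. The right adjoint is conservative, so the counit is an equivalence too.

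In the complete case, the left adjoint is $f\mapsto(A,\K_f[-1]^\wedge_\pi,\mathrm{can})$. Proposition \ref{key} again shows that the unit is an equivalence, and we conclude in the same way.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(2) and (3)]
The $\infty$-category of quadruples is, by definition, the fiber product $\mathcal G\times_{\C_E}\mathcal S^{\mathrm{tors}}$. Here $\mathcal S^{\mathrm{tors}}$ consists of the triples with $N$ $\pi$-torsion, and the functors are $(R,P)\mapsto\W(R,P)$ and $(X,N,\eta)\mapsto X$.

By Theorem \ref{sqz}, this is the $\infty$-category of objects $(R,P)\in\mathcal G$ with a $V$-equivalence $A\to\W(R,P)$ whose fiber is $\pi$-torsion. By Proposition \ref{gluing}, such a map is the same as an equivalence $(A/V,A_\infty)\simeq(R,P)$. Hence the functor which remembers only $A$ is an equivalence onto $\C_E$. The ring $A$ is $V$-complete if and only if $A\to\W(R)$ is an equivalence, which means that $P\simeq\W(R)_\infty$ and $N=0$. This proves (2).

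By part (1), $\C_E$ is also the $\infty$-category of objects $R\in\C_{E'}$ with a $V$-equivalence $A\to\W(R)$. If $R$ is $\pi$-complete, then so is $\W(R)=\lim_i\W(R)/V^i$. Thus $A$ is $\pi$-complete if and only if $R$ and the fiber of $A\to\W(R)$ are. Now (3) follows from the complete case of Theorem \ref{sqz}.
\end{proof}

The Witt vectors form the terminal object with a given reduction modulo $V$. There is also an initial one.

\begin{cor}\label{left}
The functor $(-)/V$ has a fully faithful left adjoint $\mathrm L$. The $\pi$-completion of the module $\mathrm L(R)$ is that of $\fib(d:\W(R)\to\K_{\W(R)})$, where $d$ is the universal derivation.
\end{cor}

\begin{proof}
The functor $Q$ is accessible and preserves limits, so it has a left adjoint. This left adjoint is fully faithful because the right adjoint is. Since $Q(A\oplus N)\simeq QA$, adjunction gives $\K_{\mathrm L(R)}=0$. Apply Proposition \ref{key} to the $V$-equivalence $\mathrm L(R)\to\W(R)$.
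\end{proof}

\begin{rem}
The introduction of \cite{BMV} announces a formula of the same shape for the flat cohomology of the sheared Witt vectors. We do not prove a comparison with that cohomology.
\end{rem}

\subsection{Computing the taut cotangent complex.}

In the rest of the paper $E=\{\pi\}$ and $\delta=\delta_\pi$. We call connective objects of $\DAlg^E$ simply $\delta$-rings, and we write $B[V]$ for $B[V_E]$.

Let $Y$ be a $\delta$-ring whose underlying ring is polynomial. Then $\Omega^1_Y$ has the $F$-semilinear operator $\sigma=dF/\pi$, given by
$$
\sigma(dy)=(q/\pi)y^{q-1}dy+d\delta(y).
$$
Resolving by free $\delta$-rings, we obtain an action of the twisted polynomial ring $Y[\sigma]$ on $L_{Y/X}$ for every map of $\delta$-rings $X\to Y$. Put
$$
\LL_{Y/X}=L_{Y/X}[\sigma^{-1}]=Y_\perf[\sigma^{\pm1}]\otimes_{Y[\sigma]}L_{Y/X}.
$$
As a module, this is the colimit along $\sigma$ of $L_{Y/X}$, or equally of $Y_\perf\otimes_YL_{Y/X}$. The construction preserves sifted colimits and inherits the transitivity sequence and base change from $L$.

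\begin{lem}\label{zero}
Let $Y'\to Y$ be a surjection of discrete $\delta$-rings, with kernel $J$ such that $J^2=0$ and $\delta(J)=0$. Then $\LL_{Y/Y'}=0$.
\end{lem}

\begin{proof}
First consider the trivial extension $Z=\OO\oplus\OO^{(S)}$, where $\delta$ kills the basis $S$. It is the unitalized algebra of the commutative semigroup with zero $S\sqcup\{0\}$, in which all products vanish. Take the comonadic resolution of this semigroup by free commutative semigroups with zero. It gives a resolution of $Z$ by augmented polynomial rings, whose simplicial maps send variables to monomials or to zero.

The Frobenius lifts $s\mapsto s^q$ on the variables make this a resolution by $\delta$-rings. The element $\sigma(ds)=(q/\pi)s^{q-1}ds$ vanishes after base change along the augmentation. Since $Z_\perf=\OO$, we get $\LL_{Z/\OO}=0$.

By base change, $\LL_{(X\oplus J)/X}=0$ for a trivial extension of a discrete $\delta$-ring $X$ by a free $X$-module $J$ with $\delta(J)=0$. Resolving $J$ gives the same for any $X$-module. By transitivity, $\LL_{X/(X\oplus J)}=0$.

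In general, choose a simplicial resolution $Y_\bullet\to Y$ by free $\delta$-rings. Then $Y'\times_YY_\bullet$ resolves $Y'$. Each surjection $Y'\times_YY_n\to Y_n$ has a section as a map of $\delta$-rings, so it is a trivial extension of the kind just treated. Take the geometric realization.
\end{proof}

\begin{lem}\label{nilpotent}
Let $X\to Y\to X$ be maps of flat $\delta$-rings whose composite is the identity, and put $\m=\ker(Y\to X)$. Assume that $\m^2\subset\pi\m$. Assume also that for each $z\in\m$ one has $F^nz=0$ and $\delta^nz\in\pi\m$ for large $n$. Then $\LL_{Y/X}=0$.
\end{lem}

\begin{proof}
The rings $X$ and $Y$ have the same perfection $k$. Since $\pi\sigma=dF$, we have $\LL_{Y/X}[1/\pi]\simeq L_{k/k}[1/\pi]=0$. It remains to work modulo $\pi$.

For $z\in\m$ we have $z^q\in\pi\m$, hence $F(z)\in\pi\m$ and $\delta(\pi z)=F(z)-\pi^{q-1}z^q\in\pi\m$. So $\overline Y=Y/\pi\m$ is a discrete $\delta$-ring. It is the trivial square-zero extension of $X$ by $J=\m/\pi\m$, on which $\delta$ is additive and $F$-semilinear. The submodules $J_n=\ker(\delta^n|_J)$ exhaust $J$.

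The map $X\oplus J_n\to X$ is a composite of the surjections $X\oplus J_n/J_{i-1}\to X\oplus J_n/J_i$, to which Lemma \ref{zero} applies. All these rings have perfection $k$. By transitivity, $\LL_{X/(X\oplus J_n)}=0$, and then $\LL_{(X\oplus J_n)/X}=0$. Passing to the colimit gives $\LL_{\overline Y/X}=0$.

The map of connective $X/\pi$-algebras $Y/\pi\to\overline Y\otimes^L_\OO\OO/\pi$ has a left inverse, namely the truncation to $\pi_0$. Hence the $\sigma$-equivariant map
$$
k/\pi\otimes_YL_{Y/X}\longrightarrow k/\pi\otimes_{\overline Y}L_{\overline Y/X}
$$
is injective on homotopy groups. The operator $\sigma$ is locally nilpotent on the homotopy groups of the target, so it is locally nilpotent on those of the source. This says that $\LL_{Y/X}/\pi=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{formula}]
Let $M$ be finite free, $B=\Sym^E(M)$ and $A=B[V]$. The universal derivation $d:A\to\K_A$ vanishes on $\I=\OO[V]$, since $\I$ is initial. It satisfies $dF=\pi\sigma d$, and $\K_A$ is flat. So $d$ induces a natural map $\LL_{A/\I}\to\K_A$. Both sides preserve sifted colimits. The map therefore extends to all connective objects, and it suffices to treat the rings $A=B[V]$.

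By \eqref{witt}, $\sigma^n(dm_j)$ is $dx_{j,n}$ plus a combination of the $dx_{j,i}$ with $i<n$. So $\Omega^1_B$ is the free $B[\sigma]$-module on $M$. The rings $B$ and $A$ have the same perfection $k$, and the composite $\LL_{B/\OO}\to\LL_{A/\I}\to\K_A=\D_A\otimes M$ is an equivalence. By transitivity, we must show that $\LL_{A/(\I\otimes B)}=0$.

The map $F:B\to B$ is flat (compare \cite[Lemma 2.11]{BS}). Indeed, $B$ is torsion-free, and $F$ is a polynomial extension after inverting $\pi$ and is the $q$-Frobenius of a polynomial ring modulo $\pi$. So $k$ is flat over $B$. Base change along $B\to k$ gives flat $\delta$-rings
$$
X=\I\otimes k=k[V],\qquad Y=k\otimes_BA=\bigoplus_{i\geq0}V^i(C_i),\qquad C_i=k\otimes_{B,F^i}B.
$$
Their perfections are again $k$, so $\LL_{A/(\I\otimes B)}\simeq\LL_{Y/X}$.

The map $B[V]\to k[V]$ induces a retraction $Y\to X$. Its kernel is $\m=\bigoplus_{i\geq1}\m_i$, where $\m_i=V^i(I_i)$ and $I_i$ is the kernel of
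$$
C_i\to k,\qquad a\otimes b\mapsto F^i(a)b.
$$
We check the hypotheses of Lemma \ref{nilpotent}. By \eqref{product}, $\m^2\subset\m\cap\pi Y=\pi\m$. We have $F(\m_i)\subset\pi\m_{i-1}$, where $\m_0=0$. For $c\in I_i$,
$$
\delta(V^ic)=\pi^{-1}F(V^ic)-\pi^{i(q-1)-1}V^i(c^q).
$$
The last term lies in $\pi\m$ if $i\geq2$. If $i=1$ and $c=\sum a_r\otimes b_r$, then modulo $\pi$ we have
$$
c^q\equiv\sum F(a_r)\otimes F(b_r)=\Bigl(\sum F(a_r)b_r\Bigr)\otimes1=0,
$$
so the last term again lies in $\pi\m$. Thus $\delta(\m_i)\subset\m_{i-1}+\pi\m$. As in the proof of Lemma \ref{nilpotent}, $\delta$ induces an additive operator on $\m/\pi\m$, and we have shown that it is locally nilpotent. The lemma gives $\LL_{Y/X}=0$.

For the second statement, it suffices to show that $\LL_{\I/\OO}=0$ when $q>2$. The retraction $\I\to\OO$ given by $V^i(1)\mapsto\pi^i$ is a map of $\delta$-rings. Its kernel $\m$ has the basis $e_i=V^i(1)-\pi V^{i-1}(1)$, $i\geq1$. With $e_0=0$, we have
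$$
e_ie_j=0\ \ (i\neq j),\qquad e_i^2=-\pi^ie_i,\qquad F(e_i)=\pi e_{i-1}.
$$
For $q>2$ it follows that $\delta(e_i)\equiv e_{i-1}$ modulo $\pi\m$. So Lemma \ref{nilpotent} applies.
\end{proof}

\subsection{Application: Cartier rings with perfect reduction.}

Let $R$ be a perfect discrete $\OO/\pi$-algebra. Classically, $\W(R)$ is flat and $\pi$-complete, $\W(R)/\pi=R$, and $F$ is bijective. In this case the classification is linear.

\begin{thm}\label{perfect}
Assume $q>2$. The functor $N\mapsto\W(R)\oplus N$ is an equivalence from $\pi$-complete $\W(R)[\sigma^{\pm1}]$-modules to $\pi$-complete objects $A\in\C_{\{\pi\}}$ equipped with an equivalence $A/V\simeq R$.
\end{thm}

\begin{proof}
We have $L_{\W(R)/\OO}/\pi\simeq L_{R/(\OO/\pi)}=0$, because $R$ is perfect. By Theorem \ref{formula}, $\K_{\W(R)}/\pi=0$. So the space of maps $\eta$ in Theorem \ref{main}(3) is contractible.
\end{proof}

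That $p=2$ behaves differently was already observed in \cite{BMV}. The following example shows that the hypothesis $q>2$ is needed both here and in the second statement of Theorem \ref{formula}.

\begin{ex}
Let $A=\Z_2[t]/(2t,t^2)$. For $a\in\Z_2$ and $b\in\mathbb F_2$ put
$$
\delta(a+bt)=\delta(a)+(1-a)bt,\qquad V(a+bt)=2a+(a+b)t.
$$
Then $F(a+bt)=a$. A direct check gives $FV=2$, $V(F(x)y)=xV(y)$ and $\delta(Vx)=x-V(x^2)$. So $A$ is a $2$-complete $\delta$-Cartier ring. The operator $V$ is injective, and $A/V=\mathbb F_2$. Since $V(1)=2+t$, the map $A\to\W(\mathbb F_2)=\Z_2$ has no section compatible with $V$. Hence $\K_{\Z_2}/2\neq0$, although $L_{\Z_2/\Z}/2=0$. In Theorem \ref{main}(3), this ring corresponds to $N=\mathbb F_2$ and a nonzero class $\eta$.
\end{ex}

\end{document}
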